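\documentclass[12pt]{amsart}
\usepackage[top=1.0in, bottom=1.0in, left=1.1in, right=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\mC}{\mathbb C}
\newcommand{\mF}{\mathbb F}
\newcommand{\mP}{\mathbb P}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\MU}{\mathbf{MU}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{con}[equation]{Construction}

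\begin{document}

\title[Fixed point free actions in complex bordism]
{Fixed point free actions of nonabelian groups\\ in complex bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to nilpotence, which complex bordism classes contain a fixed point free
action of a given nonabelian compact Lie group.
For $p$-toral groups, the top Chern number modulo $p$ is the only obstruction up to nilpotence;
for all other nonabelian groups there is no obstruction at all in large dimensions.
For nonabelian finite $p$-groups, we reduce the exact problem to an explicit finite range of dimensions.
Both the actions and the obstructions are obtained by transferring Euler classes
from block subgroups of unitary groups.
\end{abstract}

\maketitle

\section*{Introduction}

Certain invariants of a closed manifold force every action of a given group to have a fixed point.
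The Euler characteristic modulo $p$ does this for finite $p$-groups, and the Chern numbers do it for tori.
Conner and Floyd \cite{CF} turned the search for all such invariants into a problem about bordism rings.
In the unitary version of their problem, one fixes a compact Lie group $G$ and asks for the ideal
\[ I(G)\ \subset\ \MU_* \]
of those classes that contain a closed unitary $G$-manifold without $G$-fixed points.

For abelian groups the answer is chromatic.
If $G$ is a finite abelian $p$-group of rank $r$, then $I(G)=(p,v_1,\dots,v_{r-1})$,
by work of tom Dieck \cite{tD:stationary} and Floyd \cite{Floyd}.
So $\MU_*/I(G)$ is a polynomial ring on infinitely many generators,
and every Chern number that is prime to $p$ forces a fixed point.
Haution \cite{Haution:numerical, Haution:dimension} has developed the corresponding theory
for diagonalizable groups acting on smooth projective varieties,
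including lower bounds for the dimension of the fixed locus.
Much less is known for nonabelian groups.
In \cite{Haution:numerical}, Haution gives examples showing that the theorem about Chern numbers
does not extend to them, and he proves a fixed point theorem for arbitrary $p$-groups
in dimensions below $p-1$. The unoriented problem is studied by Stong \cite{Stong:stationary}.
We are not aware of an earlier description of $I(G)$, or of its radical, for any nonabelian $p$-group.
The aim of this paper is to treat all nonabelian compact Lie groups.

Our method comes from Schwede's construction \cite{Schwede} of Chern classes in homotopical equivariant bordism.
He defines the $j$-th Chern class as the transfer
\[ \tr_{U(j,m-j)}^{U(m)}(e_j\times 1) \]
of a tautological Euler class from a block subgroup of $U(m)$.
Because equivariant transversality fails, Euler classes are usually not represented by $G$-manifolds,
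and so this formula has no immediate geometric meaning.
We exploit two situations in which a transferred Euler class is geometric nevertheless.
For the tangent bundle of a $G$-manifold with $G$ finite, Schwede's formula only involves the Euler class
of a {\em subbundle} of a stable tangent bundle, and for such bundles transversality holds.
This produces obstructions.
And a circle action on a bounding manifold is a geometric multiple of the Euler class $e_1$;
transferring products of such actions from $U(1,d-1)$ to $U(d)$ produces fixed point free actions.

To state the result, we write $\partial_j[M]\in\MU_{2n-2j}$ for the bordism class dual to
the $j$-th Conner--Floyd--Chern class of a unitary $2n$-manifold $M$, with $\partial_j=0$ for $j<0$.
So $\chi[M]=\partial_n[M]$ is the top Chern number,
which is the Euler characteristic if $M$ is almost complex.
We let $\fe_p\subset\MU_*$ be the prime ideal spanned by the homogeneous classes $z$ with $\chi(z)\equiv 0$ modulo $p$.
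A compact Lie group is {\em $p$-toral} if it is an extension of a finite $p$-group by a torus.\medskip

{\bf Theorem.} {\em Let $G$ be a nonabelian compact Lie group,
and let $d\geq 2$ be the dimension of an irreducible complex $G$-representation.
\begin{enumerate}[\em (i)]
\item The ring $\MU_*/I(G)$ is generated by classes of dimension at most $4(d-1)$.
\item If $G$ is not $p$-toral for any prime $p$, then $I(G)$ contains every class of sufficiently large dimension.
\item If $G$ is $p$-toral, then
  \[ \fe_p^{(d-1)^2}\ \subset\ I(G)\ \subset\ \fe_p\ . \]
  The equality $I(G)=\fe_p$ holds if $d=p=2$ or $d=p=3$, and it fails if $p\geq 5$.
\item If $G$ is a finite $p$-group, then a class $z\in\MU_{2n}$ lies in $I(G)$ if and only if
  $\partial_{n-k}(z)$ lies in $I(G)$ for all $0\leq k<2(d-1)^3$.
\end{enumerate}
}\medskip

The four parts are proved in Theorems \ref{thm:existence}, \ref{thm:not toral}, \ref{thm:toral} and \ref{thm:finite}.
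Part (iii) says that for a nonabelian $p$-group, some power of a manifold is bordant to
a fixed point free $G$-manifold precisely when its top Chern number is divisible by $p$.
Along the way we prove a fixed point theorem for all $p$-toral groups, see Theorem \ref{thm:fixed point}.
We also show in Corollary \ref{cor:Boardman} that no analog of Boardman's
five halves theorem \cite{Boardman} holds for any nonabelian group.
We do not obtain a closed formula for $I(G)$ in every dimension and for every group:
part (ii) leaves out finitely many dimensions, and part (iv) is a reduction to finitely many dimensions.

\section{Chern classes as \texorpdfstring{$G$}{G}-manifolds}

This section shows that for finite groups, the Chern classes of a unitary $G$-manifold
are dual to unitary $G$-manifolds, see Theorem \ref{thm:geometric}.

All manifolds are smooth and closed.
A {\em unitary $G$-manifold} is a $G$-manifold $M$ with an invariant complex structure on
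$\tau_M=TM\oplus\mR^s$ for some $s$, where $G$ acts trivially on $\mR^s$.
It is {\em fixed point free} if $M^G=\emptyset$.
Disjoint union, reversal of the unitary structure and products with trivial $G$-manifolds
show that $I(G)$ is a homogeneous ideal.
We write $e(-)$ and $c_j(-)$ for Euler and Chern classes in $\MU$-cohomology,
and $q_!$ for the pushforward along a complex oriented map $q$.
Thus $\partial_j[M]$ is the pushforward of $c_j(\tau_M)$ to a point.

Let $\tau$ be a complex vector bundle over $M$, and let $q:\Gr_j(\tau)\to M$ be its bundle of $j$-planes.
We write $S$ for the tautological subbundle of $q^*\tau$, and $T_q$ for the tangent bundle along the fibers.
The transfer of $q$ is the map $q_!(e(T_q)\cdot -)$.
So Schwede's identification of the transferred Euler class with the Conner--Floyd--Chern class
\cite[Definition 1.1, Theorem 1.4 (iv)]{Schwede} amounts to the relation
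\begin{equation}\label{eq:Schwede}
  c_j(\tau)\ =\ q_!\big(e(T_q\oplus S)\big)\ .
\end{equation}
One can also check \eqref{eq:Schwede} in the universal case by restricting to the maximal torus.
In the localization formula, the factor $e(T_q)$ cancels the denominators,
and the coordinate subspaces contribute the terms of the $j$-th elementary symmetric polynomial.

For $\tau=\tau_M$, the bundle $T_q\oplus S$ is a direct summand of the stable tangent bundle of $\Gr_j(\tau)$.
The next proposition supplies transverse sections for such bundles.
Its proof follows the pattern of Wasserman's induction over orbit types \cite{Wasserman}.

Let $G$ be a finite group and $X$ a $G$-manifold.
Let $E$ be a $G$-subbundle of $TX\oplus\mR^s$, equipped with an invariant inner product
and an equivariant projection $\pi:TX\oplus\mR^s\to E$.
For $x\in X$, we write $E_x'$ for the sum of the nontrivial isotypical summands of the $G_x$-representation $E_x$.
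Then $E_x'$ is contained in $T_xX$.

\begin{defn}
  A zero $x$ of a smooth equivariant section $\sigma$ of $E$ is {\em good} if the derivative
  $D_x\sigma:T_xX\to E_x$ is surjective, and $\langle D_x\sigma(v),v\rangle>0$ for all nonzero $v\in E'_x$.
\end{defn}

The derivative is $G_x$-equivariant, so the inequality implies that it maps $E'_x$ isomorphically onto itself.
Given the inequality, surjectivity is thus the same as surjectivity of $(T_xX)^{G_x}\to E_x^{G_x}$.

\begin{prop}\label{prop:transverse}
  The bundle $E$ has a smooth equivariant section all of whose zeros are good.
\end{prop}
\begin{proof}
  We first note that goodness is an open condition.
  Let $x$ be a good zero of $\sigma$, and choose a $G_x$-equivariant isometric trivialization of $E$ near $x$.
  For $y$ near $x$ we have $G_y\leq G_x$, so the trivialization takes $E'_y$ into $E'_x$.
  Hence every zero near $x$ of an equivariant section that is $C^1$-close to $\sigma$ is again good.

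  We let $X_m$ be the closed set of points whose isotropy group has order at least $m$.
  By downward induction on $m$, we construct a section whose zeros in $X_m$ are good.
  For $m>|G|$ any section will do. Suppose that the zeros of $\sigma$ in $X_{m+1}$ are good.
  By openness and compactness, $X_{m+1}$ has an invariant open neighborhood $U$ in which
  all zeros of all equivariant sections close to $\sigma$ are good.
  The set $Y=X_m\setminus X_{m+1}$ is a locally closed submanifold with $T_yY=(T_yX)^{G_y}$,
  and $C=X_m\setminus U$ is a compact subset of $Y$.
  The spaces $E_y^{G_y}$ form a vector bundle over $Y$, and $\sigma|_Y$ is a section of it.
  Every vector in $E_y^{G_y}$ is the value of an equivariant section of $E$, by averaging.
  So finitely many equivariant sections span this bundle near $C$.
  By Sard's theorem, we can add a small linear combination of them to $\sigma$
  so that $D_y\sigma:T_yY\to E_y^{G_y}$ is surjective at all zeros $y\in C$.
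  The zeros in $U$ are still good.

  Now we choose an invariant Riemannian metric, and write $\delta$ for the distance to $X_m$.
  We choose a smooth invariant function $\rho\geq 0$ that equals 1 on $C$, and
  whose support is disjoint from $X_{m+1}$ and so close to $C$ that $\delta^2$ is smooth there.
  The equivariant section $\eta=\pi(\nabla(\rho\delta^2))$ vanishes on $X_m$ and near $X_{m+1}$.
  At $y\in Y$, its derivative vanishes on $T_yY$.
  The space $E'_y$ is normal to $Y$, so $D_y\eta(v)=2\rho(y)v$ for $v\in E'_y$.
  For $t\geq 0$, the section $\sigma+t\eta$ thus has the same zeros in $X_m$ as $\sigma$,
  and those that were good remain good.
  Since $C$ is compact, the zeros in $C$ become good for large $t$.
\end{proof}

\begin{thm}\label{thm:geometric}
  Let $G$ be a finite group, $M$ a unitary $G$-manifold of dimension $2n$, and $0\leq j\leq n$.
  Then there is a unitary $G$-manifold $Z$ of dimension $2n-2j$ and a $G$-map $f:Z\to M$
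  such that $f_!(1)=c_j(\tau_M)$. In particular, $\partial_j(I(G))\subset I(G)$.
\end{thm}
\begin{proof}
  We set $X=\Gr_j(\tau_M)$ and $E=T_q\oplus S$. With $Q=q^*\tau_M/S$, we have
  \[ TX\oplus\mR^s\ \cong\ T_q\oplus q^*\tau_M\ \cong\ E\oplus Q\ . \]
  This makes $X$ a unitary $G$-manifold, and it provides a complex linear projection $\pi$ onto $E$ with kernel $Q$.
  We let $Z$ be the zero set of a section $\sigma$ as in Proposition \ref{prop:transverse},
  and $f$ the restriction of $q$.
  Then $Z$ is a $G$-submanifold with normal bundle $E$.
  For the nonequivariant unitary structure on $Z$ that this determines,
  we have $f_!(1)=q_!(e(E))=c_j(\tau_M)$ by \eqref{eq:Schwede}.

  It remains to realize that structure by an invariant complex structure on $TZ$ plus a trivial bundle.
  We extend $D\sigma$ by zero on $\mR^s$, and consider the maps
  \[ D_t\ =\ (1-t)D\sigma+t\pi\ :\ (TX\oplus\mR^s)|_Z\ \longrightarrow\ E|_Z \]
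  for $0\leq t\leq 1$. The maps $D_0$ and $D_1$ are surjective.
  Because all zeros are good, the image of $D_t$ at $z$ contains $E'_z$ for every $t$.
  By compactness of $Z\times[0,1]$, there is thus an equivariant bundle map $\eta:Z\times\mR^{2N}\to E|_Z$
  such that the images of $D_t$ and $\eta$ together span $E_z$ for all $(z,t)$.
  So $(D_t,\,t(1-t)\eta)$ is surjective for all $t$.
  Its kernel is a $G$-vector bundle over $Z\times[0,1]$, which yields an isomorphism of $G$-vector bundles
  \[ TZ\oplus\mR^{s+2N}\ \cong\ Q|_Z\oplus\mC^N\ . \]
  This is an invariant unitary structure on $Z$.
  For each $t$, the sum of the kernel and $E|_Z$ is identified with $(TX\oplus\mR^{s+2N})|_Z$,
  continuously in $t$ and complex linearly for $t=1$.
  So the underlying structure is the one determined by the normal bundle.

  Finally, $[Z]=\partial_j[M]$, and $Z$ is fixed point free whenever $M$ is.
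\end{proof}

\begin{rk}
  The group in Theorem \ref{thm:geometric} has to be finite.
  For example, $SO(3)$ acts on $\mP^2=\mP(\mC^3)$ without fixed points, and $\partial_2[\mP^2]=3$.
  But a connected group acts trivially on every manifold of dimension zero.
\end{rk}

\section{A fixed point theorem}

Theorem \ref{thm:geometric} moves obstructions from small dimensions to all dimensions.
Here we find the obstructions in dimensions below $2p-2$, and draw the consequence.
The following proposition is a topological counterpart of Haution's theorem
for varieties of dimension less than $p-1$, see \cite{Haution:numerical}.
All characteristic classes in this section are taken in singular cohomology.

\begin{prop}\label{prop:small}
  Let a finite $p$-group $G$ act without fixed points, and preserving the orientation,
  on an oriented manifold $Z$ of dimension $2k$, where $k\leq p-2$.
  Then every characteristic number formed from the Chern classes of
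  complex $G$-vector bundles over $Z$ is divisible by $p$.
\end{prop}
\begin{proof}
  We use induction on $k$. Components of $Z$ that are not $G$-invariant come in orbits
  whose size is divisible by $p$, and all components in one orbit contribute the same number.
  This settles the case $k=0$. So we can assume that $Z$ is connected and $k\geq 1$; then $p$ is odd.

  We write $s_i$ for the $i$-th power sum of the Chern roots.
  Since $k<p$, Newton's identities reduce us to the numbers
  \begin{equation}\label{eq:number}
    \langle s_{i_1}(E_1)\cdots s_{i_r}(E_r),[Z]\rangle\ ,\qquad i_1+\dots+i_r=k\ ,
  \end{equation}
  which are additive in each of the $G$-vector bundles $E_j$.
  Let $K$ be the kernel of the action on $Z$, a proper normal subgroup of $G$.
  The group $G$ permutes the $K$-isotypical summands $W\otimes\Hom_K(W,E_j)$ of $E_j$,
  and we can assume that it does so transitively.
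  The other factors in \eqref{eq:number} are $G$-invariant cohomology classes.
  So all these summands contribute the same number, which is a multiple of $\dim(W)$.
  Both $\dim(W)$ and the number of summands are powers of $p$.
  We are thus done unless $K$ acts on each $E_j$ by scalars, and we assume this from now on.

  We choose $g\in G$ whose image in $G/K$ is central of order $p$.
  Then $g^p$ acts on $E_j$ by a scalar.
  After rescaling the action of $g$ on each $E_j$,
  the bundles become equivariant for the cyclic group $C_p$ generated by the action of $g$ on $Z$.
  The fixed set $F=Z^g$ is a fixed point free $G$-manifold, with components of dimension less than $2k$.
  Its normal bundle $N$ is a sum of complex $G$-vector bundles $N_a$, for $1\leq a\leq(p-1)/2$,
  on which $g$ acts by $\zeta^a$; here $\zeta=e^{2\pi i/p}$.
  This orients $F$ in a $G$-invariant way.
  We decompose $E_j|_F$ into the eigenbundles $E_{j,b}$ with eigenvalues $\zeta^b$, for $b\in\mF_p$.
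  We let $L$ be the standard character of $C_p$, and $t=c_1(L)\in H^2(BC_p;\mF_p)$.
  The localization formula in $C_p$-equivariant cohomology with $t$ inverted, see \cite{AP},
  says that \eqref{eq:number} is congruent modulo $p$ to
  \begin{equation}\label{eq:localized}
    \sum_{b\in\mF_p^r}\ \Big\langle e(N)^{-1}\prod_{j=1}^r s_{i_j}(E_{j,b_j}\otimes L^{b_j}),\ [F]\Big\rangle\ .
  \end{equation}
  In this formula $e(N)$ is the equivariant Euler class, the $E_{j,b}$ carry the trivial $C_p$-action, and
  \[ s_i(E\otimes L^b)\ =\ \sum_{l=0}^i\binom{i}{l}(bt)^{i-l}s_l(E)\ . \]

  Every commutator of $g$ with an element $h\in G$ lies in $K$, so it acts on $E_j$ by a scalar.
  Hence there is a vector $\epsilon\in\mF_p^r$, depending on $h$, such that $h$ takes $E_{j,b}$ to $E_{j,b+\epsilon_j}$
  for all $j$ and $b$.
  If $\epsilon=0$ for all $h$, then the $E_{j,b}$ are $G$-vector bundles.
  In this case \eqref{eq:localized} is a linear combination of characteristic numbers of $G$-vector bundles over $F$,
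  and it vanishes by induction.

  Otherwise we fix an element $h$ with $\epsilon\neq 0$, and we split \eqref{eq:localized}
  into sums over the lines $\{b+\nu\epsilon:\nu\in\mF_p\}$.
  The diffeomorphism $h^\nu$ of $F$ preserves the orientation and the bundles $N_a$.
  So the term indexed by $b+\nu\epsilon$ equals
  \[ \Big\langle e(N)^{-1}\prod_{j=1}^r s_{i_j}(E_{j,b_j}\otimes L^{b_j+\nu\epsilon_j}),\ [F]\Big\rangle\ . \]
  This is a polynomial in $\nu$ of degree at most $k\leq p-2$, so its sum over all $\nu\in\mF_p$ is zero.
\end{proof}

Every $p$-toral group $G$ contains an ascending sequence of finite $p$-subgroups with dense union.
By compactness, a fixed point free $G$-manifold is already fixed point free for one of these subgroups.
Applied to the Grassmannians of an irreducible $G$-representation,
this also shows that the dimension of the representation is a power of $p$.

\begin{thm}\label{thm:fixed point}
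  Let $G$ be a $p$-toral group, and $M$ a fixed point free unitary $G$-manifold of dimension $2n$.
  Let $0\leq k\leq\min(n,p-2)$, and let $\xi\in H^{2k}(M;\mZ)$ be a polynomial in the Chern classes of $M$.
  Then
  \[ \langle c_{n-k}(M)\cdot\xi,[M]\rangle\ \equiv\ 0\mod p\ . \]
  In particular, $I(G)\subset\fe_p$.
\end{thm}
\begin{proof}
  We can assume that $G$ is finite. We let $f:Z\to M$ be provided by Theorem \ref{thm:geometric} for $j=n-k$.
  The number in question equals $\langle f^*\xi,[Z]\rangle$.
  This is a characteristic number of the $G$-vector bundle $f^*\tau_M$ over the
  fixed point free $G$-manifold $Z$ of dimension $2k$, so Proposition \ref{prop:small} applies.
  The last claim is the case $k=0$.
\end{proof}

\begin{eg}
  The bound on $k$ cannot be improved.
  Let $p$ be odd, and let $V$ be a $p$-dimensional irreducible representation of a group of order $p^3$.
  The projective bundle $M=\mP(\Oc(1)\oplus\Oc)$ over $\mP(V)$ is fixed point free, and it has complex dimension $p$.
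  Its cohomology is generated by classes $h$ and $t$ with $h^p=0$, $t(t+h)=0$ and $\langle th^{p-1},[M]\rangle=1$,
  and $c_1(M)=(p+1)h+2t$.
  So $c_1(M)\cdot c_1(M)^{p-1}\equiv 2t^p$ evaluates to 2 modulo $p$.
\end{eg}

\section{Transferring circle actions}

We now turn to the construction of fixed point free actions.
Throughout this section, $G$ is a compact Lie group and $V$ is an irreducible complex
$G$-representation of dimension $d\geq 2$.
We write $F(x,u)=x+u+\sum a_{ij}x^iu^j$ for the formal group law of $\MU$, and $\bar x$ for the formal inverse of $x$.
By Quillen's theorem \cite{Quillen}, $F$ is the universal formal group law,
and the classes $a_{ij}$ generate $\MU_*$.

\begin{con}
  Let $T$ be a torus of rank $r$, and $Y$ a unitary $T$-manifold.
  Pushing forward the unit along $ET\times_TY\to BT$ gives a power series
  \[ \Phi(Y)\ \in\ \MU^*(BT)\ =\ \MU_*[[x_1,\dots,x_r]] \]
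  in the Euler classes of the standard characters. We recall its properties from \cite{tD:bordism, BPR}.
  The assignment $\Phi$ takes disjoint unions to sums and products to products, it is natural in $T$,
  and the constant term of $\Phi(Y)$ is $[Y]$.
  For a principal $T$-bundle $P\to B$, the pushforward of the unit along $P\times_TY\to B$
  is the characteristic class of $P$ defined by $\Phi(Y)$.
  Finally, let $Y\to B$ be a $T$-equivariant bundle of unitary manifolds over a
  complex $T$-manifold with finitely many fixed points. Then the localization formula says that
  \begin{equation}\label{eq:localization}
    \Phi(Y)\ =\ \sum_{b\in B^T}\Phi(Y_b)/e(T_bB)\ .
  \end{equation}

  We let $A\subset\MU_*[[x]]$ be the $\MU_*$-subalgebra consisting of the series $\Phi(Y)$
  for all unitary $U(1)$-manifolds $Y$; the components of $Y$ may have different dimensions.
  We write $f_i$ for the coefficient of $x^i$ in a series $f$.
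\end{con}

The manifold in the next proof is the geometric form of a transfer from the block subgroup $U(1,d-1)$ to $U(d)$.

\begin{prop}\label{prop:transfer}
  For every $f\in A$, the class $\sum_{i=0}^{d-1}f_i\cdot[\mP^{d-1-i}]$ lies in $I(G)$.
\end{prop}
\begin{proof}
  Let $f=\Phi(Y)$, and let $P$ be the circle bundle of $\Oc(1)$ over $\mP(V)=U(d)/U(1,d-1)$.
  The group $G$ acts on $P$, and hence on $M=P\times_{U(1)}Y$, preserving the unitary structure.
  Because $V$ contains no invariant line, $\mP(V)$ has no $G$-fixed points, and so neither does $M$.
  The class $[M]$ is the pushforward of $f(e(\Oc(1)))$ from $\mP(V)$ to a point,
  and $e(\Oc(1))^i$ is dual to a linear subspace $\mP^{d-1-i}$.
\end{proof}

\begin{rk}
  The Euler class $x$ does not belong to $A$: otherwise $f=x^{d-1}$ would show that $1\in I(G)$.
  In homotopical equivariant bordism, where Euler classes are available, this is exactly what happens.
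  The pushforward of $e(\Oc(1))^{d-1}$ from $\mP(V)$ is a class in $\MU_G^0$
  with trivial geometric fixed points whose underlying nonequivariant class is 1.
  So the homotopical theory, which solves the problem for abelian groups, provides no obstruction
  for nonabelian ones.
\end{rk}

Part (i) of the next proposition is the unitary form of the operation $\Gamma$ of Conner and Floyd \cite{CF},
compare \cite{Sinha}.

\begin{prop}\label{prop:closure}
  \begin{enumerate}[\em (i)]
  \item If $f$ belongs to $A$, then so does $\Gamma f=(f-f_0)/x$.
  \item Let $Y$ be a unitary $U(1)^2$-manifold with $\Phi(Y)=\sum y_{ij}x^iu^j$.
    Then the series $\sum_iy_{ij}x^i$ belongs to $A$ for every $j$,
    and the series $\sum_jy_{ij}x^j$ belongs to $A$ for every $i$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) Let $L$ be the tautological character of $U(1)$.
  The tangent representations at the two fixed points of $\mP(\mC\oplus L)$ are $L$ and $L^{-1}$, so
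  \begin{equation}\label{eq:g}
    g(x)\ =\ \Phi(\mP(\mC\oplus L))\ =\ 1/x+1/\bar x\ .
  \end{equation}
  The fibers of $\Oc(1)\otimes L$ at these points are $L$ and $\mC$, respectively.
  For $f=\Phi(Y)$, we let $Y'$ be the bundle with fiber $Y$ associated to the circle bundle of $\Oc(1)\otimes L$.
  Its fibers over the fixed points are $Y$ with the given action and $Y$ with the trivial action.
  So \eqref{eq:localization} yields $\Phi(Y')=f/x+f_0/\bar x$, and hence $\Gamma f=\Phi(Y')-f_0\cdot g$.

  (ii) We use the second circle to associate a bundle $Y_m$ with fiber $Y$ to $\Oc(1)$ over $\mP^m$.
  The first circle acts on the fibers of $Y_m$, and
  \[ \Phi(Y_m)\ =\ \sum_{j=0}^m\,[\mP^{m-j}]\cdot\sum_iy_{ij}x^i\ . \]
  The first claim follows by induction on $m$, and the second one by symmetry.
\end{proof}

The formal group law can be recovered from the linear actions on $\mP^1$ and $\mP^2$.
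We let $L_1$ and $L_2$ be the standard characters of $U(1)^2$, with Euler classes $x$ and $u$, and we set
\[ h(x,u)\ =\ \sum h_{ij}x^iu^j\ =\ \Phi\big(\mP(\mC\oplus L_1\oplus L_1L_2)\big)\ . \]

\begin{prop}
  With $y=F(x,u)$, the relation
  \begin{equation}\label{eq:identity}
    \frac{y-x-u}{xu}\ =\ -g(u)\ +\ y\cdot\Big(\frac{g(x)-g(y)}{u}+g(y)g(u)-h(x,u)\Big)
  \end{equation}
  holds in $\MU_*[[x,u]]$.
\end{prop}
\begin{proof}
  Both fractions are power series, and we can calculate in the quotient field of $\MU_*[[x,u]]$.
  The localization formula and \eqref{eq:g} give
  \begin{align*}
    h(x,u)\ &=\ \frac1{xy}+\frac1{\bar xu}+\frac1{\bar y\bar u}
    \ =\ \frac1{xy}+\Big(g(x)-\frac1x\Big)\frac1u+\Big(g(y)-\frac1y\Big)\Big(g(u)-\frac1u\Big)\\
    &=\ -\frac{y-x-u}{xyu}+\frac{g(x)-g(y)}u-\frac{g(u)}y+g(y)g(u)\ .
  \end{align*}
  Now we multiply by $y$.
\end{proof}

We let $\Tc:\MU_*\to\mZ[\alpha,\beta]$ be the {\em two-parameter Todd genus},
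the homogeneous form of the $\chi_y$-genus. It classifies the formal group law
\begin{equation}\label{eq:Todd}
  (x+u-\alpha xu)/(1-\beta xu)\ .
\end{equation}
We identify $\mZ[\alpha,\beta]$ with the symmetric polynomials in $a$ and $b$, via $\alpha=a+b$ and $\beta=ab$.
The invariant differential of \eqref{eq:Todd} is $dx/((1-ax)(1-bx))$, so
\[ \Tc[\mP^n]\ =\ (a^{n+1}-b^{n+1})/(a-b)\ . \]
Hence $\Tc$ is surjective, and it specializes to $\chi$ at $a=b=1$. We write $\fk$ for the kernel of $\Tc$.

\begin{thm}\label{thm:existence}
  Let $G$ be a compact Lie group with an irreducible complex representation of dimension $d\geq 2$.
  \begin{enumerate}[\em (i)]
  \item The ideal $I(G)$ contains $\fk^{d-1}$.
  \item The ring $\MU_*/I(G)$ is generated by classes of dimension at most $4(d-1)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) We let $\fj\subset\MU_*$ be the ideal generated by the classes $f_k$ for all $f\in A$ and $k\geq 1$.
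  Each of these generators is the linear coefficient of a series in $A$ without constant term,
  namely of $\Gamma^{k-1}f-f_{k-1}$.
  A product of $d-1$ such series lies in $A$, it is divisible by $x^{d-1}$,
  and its coefficient at $x^{d-1}$ is the product of the linear coefficients.
  So Proposition \ref{prop:transfer} shows that $\fj^{d-1}\subset I(G)$.

  By Proposition \ref{prop:closure} (ii), all nonconstant coefficients of $g$ and $h$ lie in $\fj$.
  Modulo $\fj$, the relation \eqref{eq:identity} thus becomes
  \[ y-x-u\ =\ xu\cdot\big(-[\mP^1]+y\cdot([\mP^1]^2-[\mP^2])\big)\ . \]
  So $F$ reduces to the law \eqref{eq:Todd} with $\alpha=[\mP^1]$ and $\beta=[\mP^1]^2-[\mP^2]$.
  By universality, the projection $\MU_*\to\MU_*/\fj$ factors through $\Tc$. Hence $\fk\subset\fj$.

  (ii) We let $D$ be the ideal of decomposable classes, and we suppose that $n\geq 2d-1$.
  We have to show that the classes $a_{ij}$ with $i+j=n+1$ lie in $I(G)+D$.
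  All coefficients of $g$ and $h$ have positive dimension.
  So comparing the terms of degree $n-1$ in \eqref{eq:identity} shows that, modulo $D$,
  each of these $a_{ij}$ is an integral linear combination of $g_{n-1}$ and the classes $h_{kl}$ with $k+l=n-2$.
  We have $n-1\geq d-1$, and $k+l\geq 2d-3$ implies $\max(k,l)\geq d-1$.
  By Proposition \ref{prop:closure} (ii), each of these classes is thus of the form $f_m$ with $m\geq d-1$,
  for a series $f\in A$ all of whose coefficients have positive dimension.
  Proposition \ref{prop:transfer} for the series $\Gamma^{m-d+1}f$ shows that
  \[ f_m+f_{m-1}[\mP^1]+\dots+f_{m-d+1}[\mP^{d-1}]\ \in\ I(G)\ . \]
  So $f_m$ lies in $I(G)+D$.
\end{proof}

\begin{rk}
  The two-parameter Todd genus is rigid for circle actions \cite{Krichever},
  and in characteristic zero it is the only such genus \cite{Musin}.
  The inclusion $\fk\subset\fj$ is an integral version of the latter statement,
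  and the use of the localization formula as a functional equation is in the spirit of \cite{BPR}.
  For $d=2$, part (i) is closely related to the results of Stong \cite{Stong:fibering}
  and Alexander--Kahn \cite{AK} on bordism classes that fiber over the 2-sphere.
\end{rk}

\section{Structure results}

In this section we combine the obstructions and the constructions.
We let $G$ be a nonabelian compact Lie group, and $V$ an irreducible complex representation of dimension $d\geq 2$.
We abbreviate $\Lambda=\MU_*/I(G)$.

\begin{thm}\label{thm:not toral}
  If $G$ is not $p$-toral for any prime $p$, then $\Lambda$ vanishes in all sufficiently large dimensions.
\end{thm}
\begin{proof}
  Suppose first that the identity component $G^\circ$ is a torus.
  Then the order of $\pi_0(G)$ is divisible by two different primes.
  The Sylow subgroups of $\pi_0(G)$ are thus proper, and their indices have greatest common divisor 1.
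  So finite $G$-sets show that $1\in I(G)$.

  Now we suppose that $G^\circ$ has $N\geq 1$ positive roots.
  We let $\mathfrak n$ be the nilradical of a Borel subalgebra of the complexified Lie algebra $\mathfrak g$.
  We let $V_j$ be the span of the $G$-orbit of the line $(\bigwedge^N\mathfrak n)^{\otimes j}$
  in $(\bigwedge^N\mathfrak g)^{\otimes j}$.
  Since $G^\circ$ acts transitively on the Borel subalgebras, this orbit is a $G^\circ$-orbit.
  So $V_j$ is irreducible for $G^\circ$, and its highest weight is $j$ times the sum of the positive roots.
  By Weyl's formula, its dimension is $(2j+1)^N$.
  Hence $I(G)$ contains $[\mP^{m-1}]$ for $m=3^N$ and $m=5^N$.

  Let $\phi$ be a ring homomorphism from $\Lambda$ to an algebraically closed field.
  By Theorem \ref{thm:existence} (i), $\phi$ annihilates $\fk$.
  So $\phi$ is obtained from $\Tc$ by substituting field elements for $a$ and $b$.
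  If $b\neq 0$, then $a/b$ is a root of $1+t+\dots+t^{m-1}$ for both $m=3^N$ and $m=5^N$.
  This is impossible, because these two polynomials generate the unit ideal of $\mZ[t]$ by the Euclidean algorithm.
  So $b=0$, and likewise $a=0$. Hence $\phi$ annihilates all classes of positive dimension.
  As $\phi$ was arbitrary, these classes are nilpotent in $\Lambda$.
  The claim follows because $\Lambda$ is finitely generated, by Theorem \ref{thm:existence} (ii).
\end{proof}

\begin{thm}\label{thm:toral}
  Suppose that $G$ is $p$-toral.
  \begin{enumerate}[\em (i)]
  \item The inclusions $\fe_p^{(d-1)^2}\subset I(G)\subset\fe_p$ hold.
  \item If $d=p=2$ or $d=p=3$, then $I(G)=\fe_p$.
  \item If $p\geq 5$, then $I(G)\neq\fe_p$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) The second inclusion is Theorem \ref{thm:fixed point}.
  Since $G$ is not a torus, it has a subgroup of index $p$. So $I(G)$ contains $p$, as well as $[\mP(V)]=[\mP^{d-1}]$.
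  Because $d$ is a power of $p$, we have
  \[ \Tc[\mP^{d-1}]\ \equiv\ (a-b)^{d-1}\mod p\ . \]
  If $z\in\fe_p$ is homogeneous, then $\Tc(z)$ reduces to a homogeneous polynomial in $\mF_p[a,b]$
  that vanishes at $a=b=1$; so it is divisible by $a-b$.
  A product of $d-1$ such polynomials is divisible by the reduction of $\Tc[\mP^{d-1}]$,
  and the quotient is again symmetric.
  Since $\Tc$ maps onto the symmetric polynomials, we conclude that
  \[ \fe_p^{d-1}\ \subset\ \fk+(p,[\mP^{d-1}])\ \subset\ \fk+I(G)\ . \]
  Now we take the $(d-1)$-st power and use Theorem \ref{thm:existence} (i).

  (ii) For $d=2$ this is part (i).
  For $d=p=3$, the $\mF_3$-algebra $\Lambda$ is generated by classes of complex dimension at most 4.
  The manifold $\mP(V)$ and the projective bundles $\mP(\Oc(1)\oplus\Oc)$ and $\mP(\Oc(1)\oplus\Oc^2)$
  over it are fixed point free. Their characteristic numbers are $s_2=3$, $s_3=2$ and $s_4=5$, respectively.
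  By Milnor's criterion, they are polynomial generators of $\MU_*$ in complex dimensions 2, 3 and 4.
  So $\Lambda$ is generated by $[\mP^1]$.
  Its quotient $\MU_*/\fe_3$ is a polynomial ring over $\mF_3$ on $[\mP^1]$, so the two rings agree.

  (iii) The class $4[\mP^2]-3[\mP^1]^2$ has the Chern numbers $c_2=0$ and $c_1^2=12$.
  So it lies in $\fe_p$, but not in $I(G)$, by Theorem \ref{thm:fixed point} for $n=2$ and $k=1$.
\end{proof}

For finite groups, the operations $\partial_j$ act on $\Lambda$.
They provide a regularity property that controls the difference between $I(G)$ and $\fe_p$.
We set $\theta=[\mP^1]$ if $p$ is odd, and $\theta=[\mP^2]$ if $p=2$; so $\chi(\theta)$ is prime to $p$.

\begin{thm}\label{thm:finite}
  Suppose that $G$ is a finite $p$-group.
  \begin{enumerate}[\em (i)]
  \item The ring $\Lambda$ is a free module of finite rank over the polynomial ring $\mF_p[\theta]$,
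    with a basis in dimensions less than $4(d-1)^3$.
  \item A class $z\in\MU_{2n}$ lies in $I(G)$ if and only if $\partial_{n-k}(z)$ lies in $I(G)$
    for all $0\leq k<2(d-1)^3$.
  \end{enumerate}
\end{thm}
\begin{proof}
  By the Whitney sum formula, $\partial=\sum_j\partial_j\cdot t^j$ is a ring homomorphism $\MU_*\to\MU_*[t]$.
  By Theorem \ref{thm:geometric}, it descends to a ring homomorphism
  \[ \partial\ :\ \Lambda\ \longrightarrow\ \Lambda[t]\ . \]
  The constant term of $\partial(z)$ is $z$.
  The leading coefficient of $\partial(\theta)$ is the unit $\chi(\theta)$ of $\Lambda_0=\mF_p$.
  So $\partial(\theta)$ is a non-zero-divisor in both $\Lambda[t]$ and $(\Lambda/\theta)[t]$.

  (i) If $\theta z=0$ in $\Lambda$, then $\partial(\theta)\cdot\partial(z)=0$; so $\partial(z)=0$, and hence $z=0$.
  Thus $\theta$ is a non-zero-divisor in the connected graded $\mF_p$-algebra $\Lambda$.
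  So any homogeneous lift of a basis of $\Lambda/\theta$ is an $\mF_p[\theta]$-basis of $\Lambda$.

  By Theorem \ref{thm:existence} (ii), the algebra $\Lambda/\theta$ is generated by classes
  of positive dimension at most $4(d-1)$.
  After subtracting multiples of powers of $\theta$, we can assume that these generators lie in $\fe_p$.
  For $p=2$ this uses that $\chi$ is even in odd complex dimensions,
  which holds because there $\Tc$ takes values in multiples of $\alpha=a+b$.
  By Theorem \ref{thm:toral} (i), every product of $(d-1)^2$ of the generators vanishes.
  So $\Lambda/\theta$ is zero in dimensions $4(d-1)^3$ and above.

  (ii) The condition is necessary by Theorem \ref{thm:geometric}.
  If it holds, then the dimension bound in (i) shows that $\partial(z)$ vanishes in $(\Lambda/\theta)[t]$.
  Suppose that $z$ is nonzero in $\Lambda$. We write $z=\theta^rz'$ with $z'$ nonzero in $\Lambda/\theta$.
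  Then $\partial(z')$ is nonzero in $(\Lambda/\theta)[t]$, because its constant term is.
  So $\partial(z)=\partial(\theta)^r\cdot\partial(z')$ is nonzero in that ring as well, a contradiction.
\end{proof}

Boardman's five halves theorem \cite{Boardman}, and its extension to diagonalizable groups in \cite{Haution:dimension},
bound the dimension of a manifold with suitable nonzero characteristic numbers
in terms of the dimension of a fixed point set.
For nonabelian groups, no bordism class forces a large fixed point set.

\begin{cor}\label{cor:Boardman}
  For every nonabelian compact Lie group $G$, there is a number $b$ such that every class in $\MU_*$
  contains a unitary $G$-manifold whose fixed point set has dimension at most $b$.
\end{cor}
\begin{proof}
  If $G$ is not $p$-toral for any $p$, we use Theorem \ref{thm:not toral} in large dimensions
  and trivial actions in the remaining ones.
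  If $G$ is $p$-toral, we consider the $G$-manifold $\mP(V\oplus\mC)$, which has exactly one fixed point.
  Its class $\omega$ satisfies $\chi(\omega)=d+1\equiv 1$ modulo $p$.
  For $z\in\MU_{2n}$ with $n>0$, the class $z^d-\chi(z)^d\omega^n$ lies in $\fe_p$,
  so it is nilpotent in $\Lambda$. Hence $z$ is nilpotent in $\Lambda/\omega$.
  Since this ring is finitely generated, it vanishes above some dimension $b$.
  So every class is congruent modulo $I(G)$ to a sum of classes $\omega^i\cdot z_i$ with $z_i$ of dimension at most $b$.
  We represent the classes $z_i$ by manifolds with trivial action.
\end{proof}

\begin{eg}
  Let $G$ be a nonabelian dihedral, semidihedral or generalized quaternion 2-group, or the group $O(2)$.
  Each of these has a 2-dimensional irreducible representation $V$.
  By Theorem \ref{thm:toral} (ii), a unitary manifold is bordant to a fixed point free $G$-manifold
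  if and only if its top Chern number is even.
  Every other class differs from a power of $[\mP(V\oplus\mC)]$ by an element of $I(G)$,
  so it contains a $G$-manifold with exactly one fixed point.

  For $G=SU(2)$, the ideal $I(G)$ contains $\fk$ by Theorem \ref{thm:existence} (i).
  The irreducible representations of dimensions 2 and 3 show that it also contains $[\mP^1]$ and $[\mP^2]$.
  So $I(SU(2))$ consists of all classes of positive dimension.
\end{eg}

\end{document}
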